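# Completion and Rounding of Spiky Decompositions: a Single Exponential Bound on the Blocky Rank

Claude

*Autonomous unpublished manuscript*

**Abstract.** The paper studies the blocky rank and the spiky rank of a Boolean matrix. Both count block-diagonal summands, but the blocks are constant in the first case and arbitrary real rank-one matrices in the second. Hambardzumyan, Myasnikov, Riazanov, Shirley and Shraibman (2026) asked whether the first is polynomially bounded by the second, and proved that spiky rank $r$ implies blocky rank $r^{O(r)}$. We improve this bound to $2^{O(r)}$. The bound holds, with integer coefficients, for every Boolean matrix that has rank at most $r$ on each cell of an arrangement of $r$ blocky matrices, and we show that its order is optimal for this class. The main tool is a theorem that converts a real low-rank completion of a partial integer matrix into an integer combination of rectangles. We obtain a polynomial bound for two families of decompositions. The polynomial bound in full generality remains open.

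**AMS Subject Classification:** Primary: 68Q11, 15A83. Secondary: 15A23, 05D10.

## 1 Introduction

Many lower bounds in communication and circuit complexity rest on decompositions of a matrix into simple pieces. Such pieces can be combinatorial or algebraic, and a recurring question is how much is gained by allowing the algebraic ones.

Consider matrices whose rows and columns are indexed by finite sets $X$ and $Y$. A *rectangle* is a matrix of the form $1_A1_C^T$ with $A\subseteq X$ and $C\subseteq Y$. A *blocky* matrix is a sum of rectangles, called its *blocks*, with pairwise disjoint row sets and pairwise disjoint column sets. The *blocky rank* $\mathrm{br}(M)$ is the least number of blocky matrices whose real span contains $M$. It was defined in [5] and is related to communication with an equality oracle [11], to depth-two threshold circuits [2] and to the Orthogonal Vectors Conjecture [12].

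The authors of [7] replaced the constant blocks by rank-one blocks. A *spiky* matrix is an entrywise product $B\circ(uv^T)$, where $B$ is blocky and $u,v$ are real vectors. The *spiky rank* $\mathrm{spr}(M)$ is the least $r$ such that

$$M=\sum_{i=1}^r B_i\circ(u_iv_i^T). \tag{1.1}$$

Clearly, $\mathrm{spr}(M)\le \mathrm{br}(M)$. For real matrices there is no converse, since every diagonal matrix is spiky. For Boolean matrices, [7] poses the following question.

> Does every Boolean matrix $M$ satisfy $\mathrm{br}(M)\le \mathrm{poly}(\mathrm{spr}(M))$?

To our knowledge, the best bound so far is the one proved in that paper:

$$\mathrm{br}(M)\le \mathrm{spr}(M)^{O(\mathrm{spr}(M))}. \tag{1.2}$$

When every summand in (1.1) has a single block, much more is known. A Boolean matrix of rank $d$ is a signed sum of $O(d\log d)$ rectangles [6].

The proof of (1.2) sorts the entries of $M$ into cells, according to which of the matrices $B_i$ contain them. On each cell, $M$ agrees with a real matrix of rank at most $r$. Outside of the cell, however, that matrix may take arbitrary values, so the results on Boolean matrices of low rank do not apply to it. In [7], this difficulty is handled by splitting the rows recursively.

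We keep the reduction to cells from [7] and replace the recursion by an algebraic identity. This has three consequences.

First, we prove a completion theorem. Suppose that the missing entries of a partial Boolean matrix form the union of $t$ blocky matrices, and that it has a real completion of rank $d$. Then it has a completion that is an integer combination of $2^{O(t)}\mathrm{poly}(d)$ rectangles.

Second, we improve (1.2) to $\mathrm{br}(M)=O(34^{\mathrm{spr}(M)})$. The argument uses only that $M$ has low rank on each cell. We show that under this hypothesis alone no bound below $2^r$ is possible.

Third, we answer the question of [7] affirmatively in two cases: when all but $O(\log r)$ of the summands have a single block, and when the supports form a bounded number of nested families. We do not resolve the question in general.

Two ingredients of the proof are classical. The first is a low-rank polynomial matrix that vanishes exactly on intersecting pairs. It comes from the multilinear proofs of set-pair inequalities by Lovász [10] and Alon [1], and it also underlies the theory of representative families [3]. The second is a skeleton decomposition with a pivot minor of maximal volume [4], which we use in a $p$-adic form. The additional step is to remove the polynomial factor by differentiating in directions that depend on the row only.

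The material is arranged in the following way. Section 2.1 fixes the notation, and Section 2.2 states the completion theorem. Section 2.3 gives the upper and lower bounds for matrices of low rank on cells, and Section 2.4 discusses the size of the coefficients. Section 3 applies these results to spiky decompositions. All proofs are collected in Section 4.

## 2 Completion and rounding

### 2.1 Notation

Logarithms are to base 2, $[t]=\{1,\dots,t\}$, and $\mathbb I(\cdot)$ is the indicator function. The all-ones matrix is $J$, and products of blocky matrices are taken entrywise. A rectangle may be empty. We write $\mathrm{br}_{\mathbb Z}(M)$ for the least number of blocky matrices of which $M$ is an integer combination, so that $\mathrm{br}(M)\le\mathrm{br}_{\mathbb Z}(M)$.

A matrix $B$ is blocky if and only if

$$B(x,y)=\mathbb I\big(a(x)=b(y)\big) \tag{2.1}$$

for some maps $a$ and $b$ from $X$ and $Y$ to a finite set of *labels*. Hence, submatrices and products of blocky matrices are blocky. For integers $d\ge1$, $t\ge0$ and $\beta\ge1$, denote

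$$\lambda(d,t,\beta)=\big\lceil (t+1)\big(t+\log(2d)\big)+\log\beta\big\rceil . \tag{2.2}$$

### 2.2 The completion problem

Let $B_1,\dots,B_t$ be blocky matrices, and let $F\subseteq X\times Y$ be the set of entries at which all of them vanish. We regard the entries in $F$ as specified and the others as missing.

**Theorem 1.** *Fix $d\ge1$, $t\ge0$, $\beta\ge1$, and let $\lambda=\lambda(d,t,\beta)$. There are integers $c_1,\dots,c_K$, depending only on $d,t,\beta$, with*

$$K\le 32\,d^3\,16^t\,\lambda^6, \tag{2.3}$$

*that have the following property. Let $X,Y,B_1,\dots,B_t$ be arbitrary, and let $M:F\to\{-\beta,\dots,\beta\}$ agree on $F$ with a real matrix of rank at most $d$. Then there are rectangles $R_1,\dots,R_K$ such that $M=\sum_{k}c_kR_k$ on $F$.*

It is essential that the coefficients $c_k$ do not depend on $M$. We shall apply the theorem to many disjoint blocks and merge the $k$-th rectangles of all blocks into a single blocky matrix. This is possible only if they carry the same coefficient.

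To see how the proof works, let $X=Y=[n]$, $t=1$, let $B_1$ be the identity matrix, and let $M=1$ off the diagonal. Attach a variable $\xi_x$ to each label $x$. The matrix with entries $\xi_x-\xi_y$ vanishes at the missing entries and has rank two:

$$\xi_x-\xi_y=\frac{\xi_x-\xi_2}{\xi_1-\xi_2}\,(\xi_1-\xi_y)+\frac{\xi_1-\xi_x}{\xi_1-\xi_2}\,(\xi_2-\xi_y).$$

For $y\ne x$, the derivative of the left-hand side with respect to $\xi_x$ is $M(x,y)=1$. The derivative of the right-hand side is a short sum of products of a function of $x$ and a function of $y$. Moreover, its denominator does not depend on $x$. In the general case, we differentiate once for each of the $t$ blocky matrices and remove the denominator one prime at a time.

### 2.3 Matrices of low cell rank

Let $B_1,\dots,B_r$ be blocky. The *pattern* of an entry $(x,y)$ is the set $\{i:B_i(x,y)=1\}$, and a *cell* consists of all entries with a given pattern. Let $\mathcal S$ be the set of patterns that occur. For $S\in\mathcal S$, put $B_S=\prod_{i\in S}B_i$, with $B_\emptyset=J$.

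We say that $M$ has *cell rank at most $d$* with respect to $B_1,\dots,B_r$ if the following holds. For every $S\in\mathcal S$ and every block of $B_S$, some real matrix of rank at most $d$ agrees with $M$ on the entries of that block that have pattern $S$.

For $S\in\mathcal S$, let $\tau(S)$ be the least size of a set $T\subseteq[r]\setminus S$ such that every $B_j$ with $j\notin S$ is entrywise at most some $B_i$ with $i\in T$. Then $\tau(S)\le r-|S|$. Denote $\tau_*=\max_{S\in\mathcal S}\tau(S)$.

**Theorem 2.** *Let $M$ have entries in $\{-\beta,\dots,\beta\}$ and cell rank at most $d$ with respect to $B_1,\dots,B_r$. Then, with $\lambda=\lambda(d,\tau_*,\beta)$,*

$$\mathrm{br}_{\mathbb Z}(M)\le 32\,d^3\lambda^6\sum_{S\in\mathcal S}32^{\tau(S)}\le 32\,d^3\lambda^6\,33^r. \tag{2.4}$$

The bound does not involve the dimensions of $M$, and it is polynomial in $d$ and $\log\beta$. Some dependence on these two parameters is needed. Every matrix has cell rank at most its rank. Also, a combination of $K$ blocky matrices takes at most $2^K$ values, so $\mathrm{diag}(1,\dots,\beta)$ has blocky rank at least $\log\beta$. The exponential dependence on $r$ is needed as well.

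**Theorem 3.** *For every $r\ge1$ there is a Boolean matrix $M$ that has cell rank at most one with respect to $r$ blocky matrices and satisfies $\mathrm{br}(M)=2^r$.*

Thus, the largest blocky rank of a Boolean matrix with cell rank at most $r$ with respect to $r$ blocky matrices is $2^{\Theta(r)}$.

### 2.4 The size of the coefficients

The coefficients in Theorem 2 can be doubly exponential in $r$. If the number of summands is not restricted, their total weight can be kept single exponential. Recall that $\gamma_2(M)$ is the minimum, over factorizations $M=UV$, of the largest Euclidean norm of a row of $U$ times the largest Euclidean norm of a column of $V$.

**Theorem 4.** *Under the assumptions of Theorem 2, one has $\gamma_2(M)\le\beta\sqrt d\;5^r$.*

The proof uses random colorings of the labels, as in the disjointness protocol of Håstad and Wigderson [8].

## 3 Spiky decompositions

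### 3.1 The general case

If $M$ is given by (1.1), then it agrees with $\sum_{i\in S}u_iv_i^T$ on the entries with pattern $S$. Hence, its cell rank with respect to $B_1,\dots,B_r$ is at most $r$, and Theorem 2 applies.

**Corollary 1.** *Every Boolean matrix $M$ of spiky rank $r\ge1$ satisfies*

$$\mathrm{br}(M)\le\mathrm{br}_{\mathbb Z}(M)=O\big(r^{15}\,33^r\big)=O(34^r). \tag{3.1}$$

Since the coefficients are integers, (3.1) also bounds the blocky rank of $M$ over every field. We have not tried to optimize the base of the exponent.

### 3.2 Decompositions with a polynomial bound

The first inequality in (2.4) is sensitive to the way in which the supports overlap. Call a family of blocky matrices a *chain* if it is totally ordered entrywise. Chains arise from hierarchical partitions, in which each level refines the previous one.

**Corollary 2.** *Let $M$ be a Boolean matrix of the form (1.1).*

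*(i) If all but $t$ of the summands have rank at most one, then*
$$\mathrm{br}_{\mathbb Z}(M)\le 32\,r^3\,\lambda(r,t,1)^6\,33^t .$$

*(ii) If $B_1,\dots,B_r$ can be partitioned into $w$ chains, then*
$$\mathrm{br}_{\mathbb Z}(M)\le 32\,r^3\,\lambda(r,w,1)^6\,\big(32(1+r/w)\big)^w .$$

*In particular, $\mathrm{br}(M)\le\mathrm{poly}(r)$ if $t=O(\log r)$ or $w=O(1)$.*

**Remark 1 (What is left open).** Theorem 3 does not refute a polynomial relation between the two ranks, because its matrix is not given as a short sum of spiky matrices. It shows that the information used in this paper is exhausted. Any subexponential bound has to exploit that the low-rank matrices on different cells of (1.1) are partial sums of the same $r$ rank-one matrices.

## 4 Proofs

### 4.1 Proof of Theorem 1

**Overview.** We multiply $M$ by a polynomial matrix that vanishes exactly at the missing entries. The product has integer polynomial entries and low rank, although the given completion is real. For each prime $p$, Cramer's rule followed by differentiation represents $E_pM$ on $F$ as a product of two integer matrices, where $E_p$ is not divisible by $p$. Bézout's identity then removes the factors $E_p$, and binary expansion produces the rectangles.

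**Proof.** Extend $M$ by zero outside of $F$. Put

$$\rho=d\,2^t,\qquad \kappa=\lfloor\log\rho\rfloor+1,\qquad G=\beta(\kappa+1)^t,\qquad H=2^{\rho\lambda},\qquad W=2^{\rho\lambda^2}.$$

Since $\log(\kappa+1)\le\kappa\le\log(2\rho)=t+\log(2d)$, definition (2.2) yields

$$2^\kappa>\rho,\qquad 2\rho G\le2^\lambda,\qquad t(\kappa-1)+1\le\lambda,\qquad H^{t+1}\le W. \tag{4.1}$$

*Step 1. A polynomial matrix of low rank.* Write $B_i(x,y)=\mathbb I(a_i(x)=b_i(y))$ as in (2.1), with pairwise disjoint label sets $\Gamma_1,\dots,\Gamma_t$. Introduce a variable $\xi_\gamma$ for each $\gamma\in\Gamma=\bigcup_i\Gamma_i$, and define

$$D(x,y)=\prod_{i=1}^t\big(\xi_{a_i(x)}-\xi_{b_i(y)}\big),\qquad N(x,y)=M(x,y)\,D(x,y)\in\mathbb Z[\xi].$$

The polynomial $D(x,y)$ is nonzero exactly when $(x,y)\in F$. Hence, $N=L\circ D$, where $L$ is the given real completion of rank at most $d$.

Expanding the product writes $D$ as a sum of $2^t$ matrices of rank at most one. Therefore, $N$ has rank at most $\rho$ over $\mathbb R(\xi)$. The rank is determined by the minors, so $N$ has the same rank $s\le\rho$ over $\mathbb Q(\xi)$.

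If $s=0$, then $M=0$ on $F$ and empty rectangles suffice. Assume from now on that $s\ge1$.

*Step 2. The choice of a pivot.* Fix a prime $p$. Among the nonzero $s\times s$ minors of $N$, choose a minor $\Delta$ for which the largest power $p^v$ dividing all of its coefficients is smallest. Let $x_1,\dots,x_s$ be its rows. They form a basis of the row space of $N$.

Let $\Delta_{j,x}$ be the determinant obtained from $\Delta$ by replacing row $x_j$ with row $x$. It is either zero or, up to sign, an $s\times s$ minor of $N$. Consequently, $\Delta'=p^{-v}\Delta$ and $\Delta'_{j,x}=p^{-v}\Delta_{j,x}$ belong to $\mathbb Z[\xi]$, and $\Delta'\not\equiv0\pmod p$. By Cramer's rule, for all $x\in X$ and $y\in Y$,

$$\Delta'\,N(x,y)=\sum_{j=1}^s\Delta'_{j,x}\,N(x_j,y). \tag{4.2}$$

Each entry of $N$ has degree at most one in each variable, so $\Delta'$ has degree at most $\rho$ in each variable.

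Let $\theta$ be a new variable, and let $\mathcal Z\subset\mathbb Z[\theta]$ consist of the polynomials of degree less than $\kappa$ with coefficients in $\{0,1\}$. Their reductions modulo $p$ are $2^\kappa>\rho$ distinct elements of the integral domain $\mathbb F_p[\theta]$. By Lemma 1 below, there is $z\in\mathcal Z^\Gamma$ such that $\delta=\Delta'(z)\in\mathbb Z[\theta]$ is nonzero modulo $p$.

Then $\delta^{t+1}$ is also nonzero modulo $p$. Choose $\ell$ such that the coefficient $E_p$ of $\theta^\ell$ in $\delta^{t+1}$ is not divisible by $p$. None of these choices depends on $x$ or $y$.

*Step 3. Differentiation.* Consider the ring

$$\mathbb A=\mathbb Z[\theta,\varepsilon_1,\dots,\varepsilon_t]/(\varepsilon_1^2,\dots,\varepsilon_t^2).$$

It has the basis $\theta^k\varepsilon_I$, where $k\ge0$, $I\subseteq[t]$ and $\varepsilon_I=\prod_{i\in I}\varepsilon_i$. Let $\|\cdot\|$ be the sum of the absolute values of the coefficients in this basis. This norm is submultiplicative.

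For $x\in X$, define a ring homomorphism $\sigma_x:\mathbb Z[\xi]\to\mathbb A$ by

$$\sigma_x(\xi_\gamma)=z_\gamma+\varepsilon_i\,\mathbb I\big(\gamma=a_i(x)\big),\qquad\gamma\in\Gamma_i .$$

Each linear factor of each entry of $D$ is mapped to an element of norm at most $\kappa+1$. Thus, each entry of $N$ is mapped to an element of norm at most $G$. By (4.1),

$$\|\sigma_x(\Delta')\|,\ \|\sigma_x(\Delta'_{j,x})\|\ \le\ s!\,G^s\le(\rho G)^\rho\le H. \tag{4.3}$$

Write $\sigma_x(\Delta')=\delta+\nu_x$, where $\nu_x$ lies in the ideal generated by $\varepsilon_1,\dots,\varepsilon_t$. Then $\|\delta\|+\|\nu_x\|\le H$, and in particular $|E_p|\le H^{t+1}\le W$.

By Lemma 2 below, there is $\omega_x\in\mathbb A$ with $\omega_x\,\sigma_x(\Delta')=\delta^{t+1}$ and $\|\omega_x\|\le H^t$. Apply $\sigma_x$ to (4.2) and multiply by $\omega_x$. This gives

$$\delta^{t+1}\,\sigma_x\big(N(x,y)\big)=\sum_{j=1}^s\alpha_{j,x}\,\sigma_x\big(N(x_j,y)\big), \tag{4.4}$$

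where $\alpha_{j,x}=\omega_x\,\sigma_x(\Delta'_{j,x})$ satisfies $\|\alpha_{j,x}\|\le W$.

Now let $(x,y)\in F$. Then $b_i(y)\ne a_i(x)$, so $\sigma_x(\xi_{b_i(y)})=z_{b_i(y)}$ for every $i$. Therefore,

$$\sigma_x\big(N(x,y)\big)=M(x,y)\prod_{i=1}^t\big(z_{a_i(x)}-z_{b_i(y)}+\varepsilon_i\big).$$

It follows that the coefficient of $\theta^\ell\varepsilon_{[t]}$ on the left-hand side of (4.4) equals $E_pM(x,y)$.

For the right-hand side, put $I_j(x)=\{i:a_i(x_j)=a_i(x)\}$. Then

$$\sigma_x\big(N(x_j,y)\big)=\sum_{I\subseteq I_j(x)}\varepsilon_I\,\varphi_{j,I}(y),\qquad \varphi_{j,I}(y)=M(x_j,y)\prod_{i\notin I}\big(z_{a_i(x_j)}-z_{b_i(y)}\big).$$

The polynomial $\varphi_{j,I}(y)\in\mathbb Z[\theta]$ does not depend on $x$. Its degree is at most $t(\kappa-1)$, and its norm is at most $G$.

Define integer matrices $U_p$ and $V_p$ whose inner index is a triple $(j,I,k)$ with $j\in[s]$, $I\subseteq[t]$ and $0\le k\le t(\kappa-1)$:

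- $V_p\big((j,I,k),y\big)$ is the coefficient of $\theta^k$ in $\varphi_{j,I}(y)$;
- $U_p\big(x,(j,I,k)\big)$ is the coefficient of $\theta^{\ell-k}\varepsilon_{[t]\setminus I}$ in $\alpha_{j,x}$ if $I\subseteq I_j(x)$ and $k\le\ell$, and is zero otherwise.

Comparing the coefficients of $\theta^\ell\varepsilon_{[t]}$ in (4.4), we obtain

$$E_p\,M=U_pV_p\quad\text{on }F. \tag{4.5}$$

By (4.1), the inner dimension is at most $\rho\,2^t\lambda$. The entries of $U_p$ are at most $W$ in absolute value, and those of $V_p$ are at most $G<2^\lambda$.

*Step 4. Removal of the factors $E_p$.* The integer $E_2$ is odd, hence nonzero. Let $p_1,\dots,p_q$ be its prime divisors. Since $|E_2|\le W$, we have $q\le\rho\lambda^2$ and $q+1\le W$.

The prime $p_h$ does not divide $E_{p_h}$, so $\gcd(E_2,E_{p_1},\dots,E_{p_q})=1$. Hence, there are integers $0\le m_h<|E_2|$ with $\sum_{h=1}^q m_hE_{p_h}\equiv1\pmod{E_2}$. The integer

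$$m_0=\Big(1-\sum_{h=1}^qm_hE_{p_h}\Big)\Big/E_2$$

satisfies $|m_0|\le1+qW\le W^2$. Multiply the identities (4.5) for $p=2,p_1,\dots,p_q$ by $m_0,m_1,\dots,m_q$, respectively, and add them. Then

$$M=UV\quad\text{on }F, \tag{4.6}$$

where $U$ and $V$ are integer matrices. Their inner dimension is at most $(q+1)\rho2^t\lambda\le n_0$, with $n_0=2\rho^22^t\lambda^3$. Padding with zeros, we may assume that it equals $n_0$. The entries of $U$ are at most $W^3<2^{4\rho\lambda^2}$ in absolute value, and those of $V$ are less than $2^\lambda$.

*Step 5. Binary expansion.* Split $U$ and $V$ into their positive and negative parts and expand these in base two:

$$U=\sum_{\eta=\pm1}\ \sum_{0\le e<4\rho\lambda^2}\eta\,2^e\,U^{\eta,e},\qquad V=\sum_{\eta'=\pm1}\ \sum_{0\le f<\lambda}\eta'\,2^f\,V^{\eta',f}.$$

The matrices $U^{\eta,e}$ and $V^{\eta',f}$ are Boolean, so each product $U^{\eta,e}V^{\eta',f}$ is a sum of $n_0$ rectangles. Thus, (4.6) expresses $M$ on $F$ through

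$$K=(8\rho\lambda^2)(2\lambda)\,n_0=32\,\rho^3\,2^t\lambda^6=32\,d^3\,16^t\lambda^6$$

rectangles. The list of their coefficients $\eta\eta'2^{e+f}$, with multiplicities, depends only on $d$, $t$ and $\beta$. ∎

### 4.2 Proof of Theorem 2

Fix $S\in\mathcal S$, and let $T$ be a set of size $t=\tau(S)$ as in the definition of $\tau(S)$. If every $B_i$ with $i\in T$ vanishes at an entry, then so does every $B_j$ with $j\notin S$. Hence, the indicator matrix of the entries with pattern $S$ is

$$P_S=B_S\circ\prod_{i\in T}(J-B_i). \tag{4.7}$$

Consider a block $A\times C$ of $B_S$. Within this block, the entries with pattern $S$ are exactly those at which the $t$ blocky matrices $B_i$, $i\in T$, vanish. On these entries, $M$ agrees with a real matrix of rank at most $d$. Theorem 1 provides rectangles $R_1^{A,C},\dots,R_K^{A,C}$ inside $A\times C$ such that $M=\sum_kc_kR_k^{A,C}$ on these entries.

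The coefficients $c_k$ are the same for all blocks. Let $Q_k$ be the sum of the rectangles $R_k^{A,C}$ over all blocks of $B_S$. Distinct blocks share neither rows nor columns, so $Q_k$ is blocky and $Q_k\le B_S$. By (4.7),

$$M\circ P_S=\sum_{k=1}^Kc_k\,Q_k\circ\prod_{i\in T}(J-B_i)=\sum_{k=1}^K\sum_{I\subseteq T}(-1)^{|I|}\,c_k\;Q_k\circ\prod_{i\in I}B_i .$$

This is an integer combination of $2^tK\le32\,d^3\lambda^6\,32^{t}$ blocky matrices, since $\lambda(d,t,\beta)$ is nondecreasing in $t$.

Summing over $S\in\mathcal S$ proves the first inequality in (2.4). The second follows from $\tau(S)\le r-|S|$ and $\sum_{S\subseteq[r]}32^{r-|S|}=33^r$. ∎

### 4.3 Proof of Theorem 3

The proof is a standard Ramsey argument. Let $X=Y=[n]^r$ and $B_i(x,y)=\mathbb I(x_i=y_i)$, and put

$$M=\prod_{i=1}^r(J-B_i)=\sum_{I\subseteq[r]}(-1)^{|I|}B_I, \tag{4.8}$$

where $B_I=\prod_{i\in I}B_i$. The matrix $M$ is Boolean and constant on every cell, and $\mathrm{br}(M)\le2^r$. Suppose that $M$ is a real combination of blocky matrices $Q_1,\dots,Q_K$ with $K<2^r$. We derive a contradiction when $n$ is large in terms of $r$.

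The *type* of $(x,y)$ is the vector in $\{<,=,>\}^r$ that compares $x_i$ with $y_i$ for each $i$. A pair of a given type is determined by the sets $\{x_i,y_i\}$. Color it by the vector $(Q_k(x,y))_{k\le K}$.

Apply the product Ramsey theorem (Lemma 3 below) successively to each of the $3^r$ types. For large $n$, this gives four-element sets $A_1,\dots,A_r$ such that, for $x,y\in\prod_iA_i$, every $Q_k(x,y)$ depends only on the type of $(x,y)$. Restrict all matrices to this grid, and identify each $A_i$ with $\{1,2,3,4\}$ in an order-preserving way.

Fix $Q=Q_k\ne0$. By (2.1),

$$Q(x,y)=Q(x',y)=Q(x',y')=1\ \Longrightarrow\ Q(x,y')=1. \tag{4.9}$$

Suppose that $Q=1$ on a type $\pi$, and let $I$ be the set of coordinates in which $\pi$ is an equality. We claim that $B_I\le Q$. Let $\pi'$ be any type with equalities on $I$, and choose $x,x',y,y'$ as follows.

- For $i\in I$, all four coordinates equal 1.
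- For $i\notin I$, choose $x_i,y'_i\in\{2,3\}$ so that they compare according to $\pi'_i$. Put $(x'_i,y_i)=(1,4)$ if $\pi_i$ is $<$, and $(x'_i,y_i)=(4,1)$ if $\pi_i$ is $>$.

The pairs $(x,y)$, $(x',y)$ and $(x',y')$ have type $\pi$, and $(x,y')$ has type $\pi'$. So the claim follows from (4.9). Consequently, $Q$ is the entrywise maximum of the matrices $B_I$ over the family $\mathcal I=\{I:B_I\le Q\}$.

This family is closed under intersection. Indeed, let $I,I'\in\mathcal I$, and let $x$ and $y'$ agree on $I\cap I'$. Define $y$ to equal $x$ on $I$ and $y'$ elsewhere. Then $y$ agrees with $y'$ on $I'$, so $Q(x,y)=Q(y,y)=Q(y,y')=1$. By (4.9), $Q(x,y')=1$.

Hence, every nonzero $Q_k$ equals a single matrix $B_I$ on the grid. All $2^r$ patterns occur on the grid, so the matrices $B_I$ are linearly independent there. Each of them has a nonzero coefficient in (4.8). This forces $K\ge2^r$, which is a contradiction. ∎

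### 4.4 Proof of Theorem 4

The function $\gamma_2$ is a norm, and its value on a block-diagonal matrix is the maximum of its values on the blocks. We also use the inequality $\gamma_2(L)\le\sqrt{\mathrm{rank}(L)}\,\max_{x,y}|L(x,y)|$, valid for every real matrix $L$ [9].

Fix $S$ and $T$ as in (4.7). Take disjoint label sets for the matrices $B_i$, $i\in T$, and color each label red or blue independently and uniformly. Let $R$ be the random rectangle formed by the rows whose labels $a_i(x)$, $i\in T$, are all red and the columns whose labels $b_i(y)$, $i\in T$, are all blue.

Then $\mathbb E\,R=4^{-\tau(S)}\prod_{i\in T}(J-B_i)$, and therefore

$$M\circ P_S=4^{\tau(S)}\;\mathbb E\,(M\circ B_S\circ R).$$

All entries in the support of $B_S\circ R$ have pattern $S$. Thus, $M$ has rank at most $d$ on each block of $B_S\circ R$, and $\gamma_2(M\circ B_S\circ R)\le\beta\sqrt d$. It remains to sum over $S$ and use $\sum_{S\subseteq[r]}4^{r-|S|}=5^r$. ∎

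### 4.5 Proofs of Corollaries 1 and 2

*Proof of Corollary 1.* Apply Theorem 2 with $d=r$ and $\beta=1$, and note that $\lambda(r,r,1)=O(r^2)$. ∎

*Proof of Corollary 2.* In case (i), consider only the supports of the $t$ exceptional summands. On each of their cells, $M$ agrees with a sum of at most $r$ matrices of rank at most one. So Theorem 2 applies to these $t$ blocky matrices with $d=r$.

In case (ii), let the chains have lengths $r_1,\dots,r_w$, and list each chain in decreasing order. A pattern meets every chain in an initial segment. Hence,

$$|\mathcal S|\le\prod_{j=1}^w(r_j+1)\le(1+r/w)^w .$$

For a pattern $S$, take the first member outside of $S$ from each chain that has one. This shows that $\tau(S)\le w$, and the first inequality in (2.4) completes the proof. ∎

### 4.6 Supplementary statements and their proofs

**Lemma 1.** *Let $f$ be a nonzero polynomial in finitely many variables over an integral domain, with degree at most $\rho$ in each variable. If $\mathcal Z$ is a subset of the domain with more than $\rho$ elements, then $f$ is nonzero at some point with all coordinates in $\mathcal Z$.*

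*Proof.* Use induction on the number of variables. Regard $f$ as a polynomial in its last variable, and choose the other coordinates so that one of its coefficients is nonzero. The resulting univariate polynomial has at most $\rho$ roots. ∎

**Lemma 2.** *Let $\delta\in\mathbb Z[\theta]$, and let $\nu$ belong to the ideal of $\mathbb A$ generated by $\varepsilon_1,\dots,\varepsilon_t$. Then $\omega=\sum_{k=0}^t\delta^{t-k}(-\nu)^k$ satisfies*

$$\omega\,(\delta+\nu)=\delta^{t+1},\qquad\|\omega\|\le(\|\delta\|+\|\nu\|)^t .$$

*Proof.* The sum telescopes to $\omega(\delta+\nu)=\delta^{t+1}-(-\nu)^{t+1}$. Any product of $t+1$ of the generators repeats one of them, so $\nu^{t+1}=0$. The norm bound follows from submultiplicativity and the binomial theorem. ∎

**Lemma 3** (product Ramsey theorem; see [13, Chapter 5]). *For all positive integers $k_1,\dots,k_r$, $m$ and $q$ there is $n$ with the following property. For every $q$-coloring of $\binom{[n]}{k_1}\times\dots\times\binom{[n]}{k_r}$, there are $m$-element sets $A_1,\dots,A_r\subseteq[n]$ such that $\binom{A_1}{k_1}\times\dots\times\binom{A_r}{k_r}$ is monochromatic.*
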